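\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\operatorname{var}}
\newcommand{\one}{\mathbf 1}
\newcommand{\J}{\mathcal J}

\begin{document}
\title{Sharp Asymptotics for Metastable Intermittent Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an interval map with two invariant subintervals. On each of them the map has full branches, and the endpoints may be neutral fixed points of any order. A perturbation of size $\eps$ opens \textit{holes} which connect the subintervals. We determine the new invariant density pointwise, with relative error $O(\eps)$ for smooth families. It is the combination of the two old densities prescribed by the measures of the holes, plus an explicit \textit{boundary layer}. This extends a theorem of Bahsoun and Vaienti from exponents $\alpha<1$ to all $\alpha>0$, which solves a problem they posed. It also gives the exact rate of convergence in their theorem, a constant times $\eps\log(1/\eps)$. Finally, we identify the term of order $\eps$ in the weights. It is a sum of two log-periodic functions and can be discontinuous.
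\end{abstract}
\maketitle

\section{Introduction}
A metastable system consists of two or more parts which exchange mass only rarely. Between exchanges each part evolves like an open system, losing mass through a small \textit{hole}. One expects the sizes of the holes to decide the long-run share of each part.

For piecewise expanding interval maps this was proved by Gonz\'alez-Tokman, Hunt and Wright \cite{GHW}. As the holes close, the invariant density converges in $L^1$ to a convex combination of the unperturbed densities, with weights inversely proportional to the measures of the holes. They asked for the higher-order terms in the weights. Exchange rates and the process of jumps are studied in \cite{KL2,DW}, and random perturbations in \cite{BV2,GP}. More recently, Marcondes and Vaienti \cite{MV} bounded the speed of convergence for maps with absolutely continuous noise, and B\'alint and Kom\'alovics \cite{BK} treated expanding maps for which one part shrinks to a point.

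Bahsoun and Vaienti \cite{BV} carried the theorem of \cite{GHW} over to a family $T_\eps$ with a neutral fixed point of the form $x+cx^{1+\alpha}$, $0<\alpha<1$. They proved that the invariant density $h_\eps$ converges in $L^1$ to the expected combination $h_p$, without a rate. They left as an open problem the range $\alpha\ge1$, where the invariant measure is infinite. We know of no later work on either the rate or this range.

In this paper we settle both questions. For their family, with a smooth right-hand part, and for \textit{every} $\alpha>0$, we prove that
$$\|h_\eps-h_p\|_w=C\eps\Big(\log\frac1\eps-\log\log\frac1\eps\Big)+O(\eps)$$
with an explicit $C>0$. The norm is that of $L^1$ if $\alpha<1$, and a weighted $L^1$ norm if $\alpha\ge1$. This follows from a pointwise formula for $h_\eps$, valid for a class of maps which may also be neutral at the point separating the two parts. If that point has exponent $\beta\in(0,1)$, the rate becomes $\eps^{1-\beta}$. If it is repelling, we expand the weights to order $\eps$, which answers the question of \cite{GHW} to that order for our class. The unperturbed map is always assumed to have full branches, as it does in \cite{BV}. The perturbed maps need not be Markov.

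These results should be compared with quantitative statistical stability. For piecewise expanding maps the modulus of continuity $\eps\log(1/\eps)$ goes back to Keller \cite{Ke}, and it can be attained \cite{Ba,KHK}. For intermittent maps whose branches remain full there is linear response \cite{BS,BT,Ko}. Those results concern an unperturbed map with a single absolutely continuous invariant measure (a.c.i.m.). Here the weights depend on the density on sets of length about $\eps$, which an $L^1$ bound of order $\eps\log(1/\eps)$ does not control.

We use the jump transformation of Schweiger \cite{Sc}, distortion estimates in the manner of Thaler \cite{Th}, and the balance of fluxes from \cite{GHW}. The main observation is that, after inducing, the mass coming through a hole is a small perturbation \textit{in the bounded variation norm}. A related smoothing effect of the time spent near a fixed point is used in \cite{BK}.

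Section 2 describes the maps and Section 3 the induced system. Section 4 states the main results (Theorems \ref{main}, \ref{rate} and \ref{osc}) and outlines the argument. Sections 5 and 6 contain the proofs, except for uniqueness of the a.c.i.m., which is in the Appendix.

\medskip
\noindent{\bf Notation.} We write $A\lesssim B$ or $A=O(B)$ if $|A|\le CB$, where $C$ does not depend on small $\eps$, on the point, or on the number of iterates. We write $A\approx B$ if $A\lesssim B\lesssim A$, and $A\sim B$ if $A/B\to1$. The length of an interval $Z$ is $|Z|$, and $\|f\|_Z=\sup_Z|f|+\var_Zf$, null sets being ignored. The $L^1$ norm for Lebesgue measure is $\|\cdot\|_1$.

\section{Metastable intermittent maps}
\subsection{The intermittent system}
Fix $b\in(0,1)$ and call $I_l=[0,b]$ and $I_r=[b,1]$ the \textit{wells}. The symbol $*$ stands for $l$ or $r$, and $\bar*$ for the other one. Each well has two \textit{ends}, the point $b$ being counted once for each well. When an end $e$ is under discussion, we use the coordinate $t=|x-e|$ on its well. The map $T=T_0$ satisfies the following.

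\medskip
\noindent{\bf (A1)} Each well $I_*$ is divided into finitely many intervals, at least two, which $T$ maps monotonically onto $I_*$. The inverse branches are $u_j$, $j\in\J_*$. The branch adjacent to an end $e$ fixes $e$ and has the label $j=e$. The other branches are called \textit{inner}.

\noindent{\bf (A2)} Each $u_j$ is $C^2$ on $I_*$ with $0<|u_j'|<1$, with one possible exception. An end $e$ may be \textit{neutral}. Then $u_e$ need only be $C^1$ at $e$, $u_e'(e)=1$, and for some $\beta_e,\kappa_e>0$,
$$1-u_e'(t)\sim\kappa_e(1+\beta_e)t^{\beta_e}\quad(t\to0),\qquad |u_e''(t)|\lesssim t^{\beta_e-1}.$$

If $e$ is not neutral we put $\beta_e=0$ and $\Lambda_e=1/u_e'(e)>1$. For the end $b$ of $I_*$ these constants are written $\beta_*,\kappa_*,\Lambda_*$. We put $\omega_j=t^{\beta_e-1}$ if $j$ is a neutral end $e$, and $\omega_j=1$ otherwise.

\subsection{Perturbations of the intermittent system}
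The maps $T_\eps:[0,1]\to[0,1]$ satisfy the following.

\medskip
\noindent{\bf (B1)} The well $I_*$ is divided into intervals of monotonicity of $T_\eps$, indexed by $\J_*$. The image of the $j$-th one is $I_*\cup O_{j,\eps}$, where $O_{j,\eps}\subset I_{\bar*}$ is an interval with endpoint $b$ and length $d_{j,\eps}\ge0$. The inverse branches $u_{j,\eps}$ satisfy $u_{e,\eps}(e)=e$, and $u_{e,\eps}'(e)=1$ if $e$ is neutral. For $\eps>0$, each well has a branch with $d_{j,\eps}>0$.

\noindent{\bf (B2)} The $u_{j,\eps}$ have the smoothness stated in (A2). For $j\ne b$ and $\eps\ge0$ they have $C^2$ extensions across $b$ to an interval independent of $\eps$. There are $\delta_\eps\to0$ such that, on these domains,
$$d_{j,\eps}\le\delta_\eps,\qquad \|u_{j,\eps}-u_j\|_{C^1}\le\delta_\eps,\qquad |u_{j,\eps}''-u_j''|\le\delta_\eps\omega_j .$$

These four conditions are always in force. The next three are used only when stated.

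\medskip
\noindent{\bf (S1)} The $u_j$ are $C^3$, except for $u_e$ at a neutral end $e$, where $|u_e'''(t)|\lesssim t^{\beta_e-2}$.

\noindent{\bf (S2)} (S1) holds, $\delta_\eps=O(\eps)$, $d_{j,\eps}=d_j\eps+O(\eps^2)$, and each well has a branch with $d_j>0$.

\noindent{\bf (S3)} (S2) holds, $\eps^{-1}(u_{j,\eps}-u_j)$ converges in $C^1$, and $\eps^{-2}(d_{j,\eps}-d_j\eps)$ converges.

\subsection{Holes in the perturbed system}
The hole of $I_*$ is
$$H_{*,\eps}=I_*\cap T_\eps^{-1}(I_{\bar*})=\bigcup_{j\in\J_*\setminus\{b\}}H_{j,\eps},\qquad H_{j,\eps}=u_{j,\eps}(O_{j,\eps}),$$
up to finitely many points. The interval $H_{j,\eps}$ lies within $O(\delta_\eps)$ of $c_j=u_j(b)$, an interior point of $I_*$. We fix a compact interval $N_*$ in the interior of $I_*$ which is a neighbourhood of all these points.

\subsection{The family of Bahsoun and Vaienti}\label{example}
In \cite{BV}, $b=1/2$ and
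\begin{equation}\label{BVmap}
T_\eps(x)=\begin{cases}
x+4^\alpha(1+4\eps)x^{1+\alpha},&0\le x<1/4,\\
(1+2\eps)(3/2-4x),&1/4\le x<3/8,\\
4x-3/2,&3/8\le x\le1/2.
\end{cases}
\end{equation}
On $[1/2,1]$ there are three expanding $C^2$ branches, which converge in $C^2$ as $\eps\to0$. The map rises from $1/2$ to $1$, falls to the value $1/2-\eps$ at a point $s_r$, and rises to $1$ again. We allow any $\alpha>0$.

Here $\beta_0=\alpha$, the other exponents vanish, $\Lambda_l=4$, and each nonzero $d_{j,\eps}$ equals $\eps$. The neutral inverse branch is $c^{-1}u(ct)$, where $c=(1+4\eps)^{1/\alpha}$ and $u$ is the inverse of $t+4^\alpha t^{1+\alpha}$. Since $|u''|+t|u'''|\lesssim t^{\alpha-1}$, all our conditions, including (S3), hold in the left well. Thus (A1)--(B2) hold for this family. Condition (S3) holds too if the right-hand branches are $C^3$ in $(x,\eps)$. By the \textit{affine case} we mean that they are affine, with turning points $5/8$ and $s_r=13/16$.

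\section{The induced system}
We usually omit the index $\eps$ from operators. For a function $f$ on $I_*$ and $j\in\J_*$, let $L_jf$ and $S_jf$ be the restrictions of $|u_{j,\eps}'|\,f\circ u_{j,\eps}$ to $I_*$ and to $O_{j,\eps}$, extended by zero. The Perron--Frobenius operator of $T_\eps$ is $P=\sum_jL_j+S$, where $S=\sum_jS_j$. We write $\|f\|$ for $\|f\|_{I_*}$, or for $\|f\|_{I_l}+\|f\|_{I_r}$ if $f$ is defined on $[0,1]$.

In Lemmas \ref{Lend}--\ref{Lden} the estimates with $k=2$ are asserted only for $\eps=0$ and under (S1). Second derivatives of densities are a.e.\ derivatives of locally Lipschitz functions.

\subsection{The dynamics near an end}
Let $e$ be an end of a well $I$. Put $u=u_{e,\eps}$, $\beta=\beta_e$, $t_n=u^n(t)$, and $R_e=\sum_{n\ge1}L_e^n$. Integrating (B2) from $e$ gives
\begin{equation}\label{close}
|(u_{e,\eps}-u_e)^{(k)}(t)|\lesssim\delta_\eps t^{1+\beta-k},\qquad k=0,1,2.
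\end{equation}
Hence $1-u'(t)\approx t^\beta$, $t-u(t)\approx t^{1+\beta}$, $u(t)\approx t$ and $|u''|\lesssim\omega_e$. In particular $t_n\to0$ uniformly in $t$ and $\eps$.

\begin{lemma}\label{Lend}
For $0<t\le|I|$ and $d>0$:
\begin{enumerate}
\item $(u^n)'(t)\approx(t_n-t_{n+1})t^{-1-\beta}\lesssim t_n/t$;
\item $\sum_{n\ge0}(u^n)'(t)\one_{\{t_n<d\}}\approx\min(t,d)\,t^{-1-\beta}$;
\item $|(\log(u^n)')^{(k)}(t)|\lesssim t^{-k}$ for $k=1,2$;
\item if $k\le2$ and $|F^{(i)}|\le t^{-i}$ on $u(I)$ for $0\le i\le k$, then $|(R_eF)^{(k)}|\lesssim t^{-\beta-k}$ on $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
The variation of $\log(u^n)'$ on $[t_1,t]$ is at most $\int_I|u''/u'|\lesssim1$. So $(u^n)'(t)\approx(t_n-t_{n+1})/(t-t_1)$, which gives (1). By (1), the sum in (2) is comparable to a telescoping sum, and the first $t_n$ below $d$ is comparable to $\min(t,d)$. This gives (2).

Next, $(\log(u^n)')'=\sum_{i<n}(u''/u')(t_i)(u^i)'(t)$, and by (1)
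$$\sum_i\omega_e(t_i)(u^i)'(t)\lesssim t^{-1-\beta}\int_0^t\omega_e\lesssim t^{-1}.$$
Under (S1), $|(u''/u')'|\lesssim\omega_e/t$. A second differentiation therefore multiplies the bound for the $i$-th term by $O\big((u^i)'/t_i+|(\log(u^i)')'|\big)=O(1/t)$. This proves (3). By (1), (3) and the chain rule, $|(L_e^nF)^{(k)}|\lesssim t^{-k}(u^n)'(t)$. Summing over $n$ gives (4).
\end{proof}

\subsection{The jump transformation}
In each well consider the words consisting of one inner letter $j$, and the words $e^nj$ with $e$ an end, $n\ge1$ and $j\ne e$. Let $\tau(x)\ge1$ be the first time at which the orbit of $x$ has either completed such a word or entered the other well. It is finite a.e. The induced map is $\hat T_\eps=T_\eps^{\tau}$. In each well put
$$M=\mathrm{Id}+\sum_eR_e,\qquad Q=\sum_{j\text{ inner}}L_j+\sum_e\sum_{j\ne e}L_jR_e .$$
The Perron--Frobenius operator of $\hat T_\eps$ is $\hat P=Q+K$, where $K=SM$ accounts for the orbits which change well. In particular
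\begin{equation}\label{mass}
\int_{I_*}f=\int_{I_*}Qf+\int_{H_{*,\eps}}Mf .
\end{equation}
We have $Qf=\sum_{v\in\mathcal V}|v'|\,f\circ v$, where $\mathcal V$ consists of the inner branches and the maps $u_{e,\eps}^n\circ u_{j,\eps}$ with $n\ge1$, $j\ne e$. The intervals $v(I)$ have disjoint interiors, and for $\eps=0$ they fill $I$ up to a null set.

Let $\rho(x)$ be the distance from $x$ to the ends of its well. Let $\nu$ be the minimum of $1$ and the positive exponents $\beta_e$.

\begin{lemma}\label{Ldist}
There is $\theta<1$ such that every composition $V$ of $m$ elements of $\mathcal V$ satisfies $|V'|\le\theta^m$, $|V'|\approx|V(I)|$, and $|(\log|V'|)^{(k)}|\lesssim\rho^{\nu-k}$ for $k=1,2$. Moreover,
\begin{equation}\label{LY}
\big\||V'|\,f\circ V\big\|\lesssim|V(I)|\,\|f\|_{V(I)},\qquad \|Q^mf\|\lesssim\theta^m\|f\|+\|f\|_1 .
\end{equation}
\end{lemma}
\begin{proof}
For $j\ne e$ the interval $u_{j,\eps}(I)$ stays away from $e$. So the case $m=1$ follows from our assumptions and Lemma \ref{Lend}(3).

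Let $V=v_1\circ\dots\circ v_m$ and $V_i=v_{i+1}\circ\dots\circ v_m$. The variation of $\log|V'|=\sum_i(\log|v_i'|)\circ V_i$ is $\lesssim\sum_i|V_i(I)|^\nu\lesssim1$. Hence $|V'|\approx|V(I)|$ and $\rho\circ V\gtrsim|V'|\rho$. Applying the last inequality to $V_i$, we see that the $i$-th term has first derivative $O(|V_i'|^\nu\rho^{\nu-1})$. Summing gives the case $k=1$, and in particular $|V_i''|\lesssim|V_i'|/\rho$. The second derivative of the $i$-th term is then $O(|V_i'|^\nu\rho^{\nu-2})$, which gives $k=2$.

The first bound in (\ref{LY}) follows because $\rho^{\nu-1}$ is integrable. For the second, sum over $V$ and use $|Z|\sup_Z|f|\le|Z|\var_Zf+\int_Z|f|$.
\end{proof}

\subsection{Pulling back invariant densities}
The definitions give $\sum_jL_jM=M-\mathrm{Id}+Q$. Hence $PMg+g=Mg+\hat Pg$ for $g\ge0$. So $Mg$ is a $T_\eps$-invariant density, possibly non-integrable, whenever $\hat Pg=g$.

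\begin{lemma}\label{Lden}
In each well, $Q_0$ has a fixed point $g_*\approx1$ with $|g_*^{(k)}|\lesssim\rho^{\nu-k}$ for $k=1,2$, and $\|Q_0^mf\|_1\to0$ whenever $\int_{I_*}f=0$. The $T$-invariant density $h_*=M_0g_*$ satisfies
$$h_*\approx M_\eps1\approx\prod_e|x-e|^{-\beta_e}.$$
It is locally Lipschitz in the interior of $I_*$, and $C^1$ there under (S1).
\end{lemma}
\begin{proof}
A uniformly expanding interval map with countably many full branches and uniformly H\"older distortion is exact, and has an invariant density bounded above and below \cite[Chapter 4]{Aa}. By Lemma \ref{Ldist} this applies to $\hat T_0|_{I_*}$. The functions $Q_0^m1=\sum_V|V'|$ converge in $L^1$ to a multiple of $g_*$, and they satisfy the derivative bounds uniformly in $m$. The statements about $h_*$ follow from Lemma \ref{Lend}(2) and (4).
\end{proof}

\section{The invariant density of the original system}
\subsection{The problem}
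Let $\mu_*=h_*\,dx$, with $h_*$ extended by zero outside $I_*$. This measure is finite exactly when both exponents of the well are less than $1$. For $j\in\J_*\setminus\{b\}$ put $\gamma_j=h_*(c_j)|u_j'(b)|$, so that
\begin{equation}\label{holes}
\mu_*(H_{j,\eps})=\gamma_jd_{j,\eps}(1+O(\delta_\eps)).
\end{equation}
Put $m_*=\mu_*(H_{*,\eps})$ and $p_j=\mu_*(H_{j,\eps})/m_*$. Both depend on $\eps$.

We want to compare the perturbed density with a combination of $h_l$ and $h_r$. The obstacle is that mass entering a well lands next to the fixed point $b$ and is slow to leave. With $t=|x-b|$, define on $I_*$
\begin{equation}\label{layer}
\sigma_\eps=\sum_{j\in\J_{\bar*},\ d_{j,\eps}>0}\frac{p_j}{d_{j,\eps}}\one_{\{t<d_{j,\eps}\}},\qquad \ell_\eps=\sum_{n\ge0}L_b^n\sigma_\eps .
\end{equation}
We call $\ell_\eps$ the \textit{boundary layer}. By Lemma \ref{Lend}(2) and (\ref{holes}),
\begin{equation}\label{size}
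\ell_\eps\approx\frac1{m_{\bar*}}\sum_{j\in\J_{\bar*}}\frac{\min(t,d_{j,\eps})}{t^{1+\beta_*}}\lesssim t^{-1-\beta_*}\qquad\text{on }I_* .
\end{equation}

\subsection{Main results and the strategy of the proof}
The first theorem needs no condition on the exponents or on the ratio of the holes.

\begin{theorem}\label{main}
For small $\eps>0$, the map $T_\eps$ has a $\sigma$-finite a.c.i.m., unique up to a constant factor. It gives the two holes the same finite positive mass. Let $h_\eps^\circ$ be its density when this mass is $1$. Then, uniformly for a.e.\ $x\in I_*$,
\begin{equation}\label{formula}
h_\eps^\circ(x)=\big(1+O(\eta_\eps)\big)\left(\frac{h_*(x)}{\mu_*(H_{*,\eps})}+\ell_\eps(x)\right),
\end{equation}
where $\eta_\eps\to0$. Under (S1) one can take $\eta_\eps=\delta_\eps$.
\end{theorem}

To pass to integrals, assume $\beta_l,\beta_r<1$. The exponents at $0$ and $1$ remain arbitrary. Fix a measurable weight $0\le w\le1$, equal to $1$ near $b$, with $\int wh_*<\infty$, and put $\|f\|_w=\int w|f|$. If $\mu_l$ and $\mu_r$ are finite one can take $w=1$. For (\ref{BVmap}) with $\alpha\ge1$ one can take $w=\min(1,4x)^a$ with any $a>\alpha-1$.

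Let $h_\eps$ be the multiple of $h_\eps^\circ$ with $\|h_\eps\|_w=1$, and scale $g_*$ so that $\|h_*\|_w=1$. Put
$$\pi_\eps=\int_{I_l}wh_\eps,\qquad \lambda_\eps=\frac{m_r}{m_l+m_r},\qquad J_\eps=\frac{m_lm_r}{m_l+m_r},\qquad \Theta_\eps=J_\eps\|\ell_\eps\|_w .$$
Under (S2) put also
$$q_*=\sum_{j\in\J_*\setminus\{b\}}\gamma_jd_j,\qquad q=\frac{q_lq_r}{q_l+q_r},\qquad \lambda_p=\frac{q_r}{q_l+q_r},$$
and $h_p=\lambda_ph_l+(1-\lambda_p)h_r$. By (\ref{holes}), $\lambda_p/(1-\lambda_p)=\lim m_r/m_l$ is the limiting hole ratio.

\begin{theorem}\label{rate}
\text{ }
\begin{enumerate}
\item We have $\Theta_\eps\to0$ and
$$\|h_\eps-\lambda_\eps h_l-(1-\lambda_\eps)h_r\|_w=(2+o(1))\Theta_\eps+O(\eta_\eps).$$
\item Assume (S2) and $\beta_l=\beta_r=0$. Then
\begin{align*}
\Big|\frac{h_\eps(x)}{h_p(x)}-1\Big|&\lesssim\eps\log\frac1\eps+\frac{\eps}{\eps+|x-b|}\quad\text{for a.e. }x,\\
\|h_\eps-h_p\|_w&=2q\Big(\frac1{\log\Lambda_l}+\frac1{\log\Lambda_r}\Big)\eps\Big(\log\frac1\eps-\log\log\frac1\eps\Big)+O(\eps),\\
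\pi_\eps&=\lambda_p+q\Big(\frac{1-\lambda_p}{\log\Lambda_l}-\frac{\lambda_p}{\log\Lambda_r}\Big)\eps\log\frac1\eps+\eps\,\mathcal R(\eps),
\end{align*}
where $\mathcal R$ is bounded.
\item Assume (S2) and $\beta:=\max(\beta_l,\beta_r)\in(0,1)$. Put $k_*=0$ if $\beta_*<\beta$, and otherwise
$$k_*=\frac{q}{q_{\bar*}\,\kappa_*\beta(1-\beta)}\sum_{j\in\J_{\bar*}\setminus\{b\}}\gamma_jd_j^{1-\beta}.$$
Then $\|h_\eps-h_p\|_w\sim2(k_l+k_r)\eps^{1-\beta}$ and
$$\pi_\eps=\lambda_p+\big((1-\lambda_p)k_l-\lambda_pk_r+o(1)\big)\eps^{1-\beta}.$$
\end{enumerate}
\end{theorem}

\begin{remark}
For the family of subsection \ref{example}, (\ref{holes}) gives $m_*\sim q_*\eps$ even without (S1), with
$$q_l=h_l(\tfrac14)\Big(\frac1{2+\alpha}+\frac14\Big),\qquad q_r=h_r(s_r)\Big(\frac1{|T'(s_r-)|}+\frac1{|T'(s_r+)|}\Big).$$
So part (1) with $\alpha<1$ and $w=1$ gives the main theorem of \cite{BV}. With $\alpha\ge1$ it covers the range left open there.
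\end{remark}

It remains to describe $\mathcal R$. We say that a sequence $\eps\to0$ has \textit{phase} $y>0$ in $I_*$ if $\Lambda_*^n\eps\to y$ for suitable integers $n=n(\eps)$. Every sequence has a subsequence with a phase in both wells.

\begin{theorem}\label{osc}
Assume (S3) and $\beta_l=\beta_r=0$.
\begin{enumerate}
\item There are functions $\Psi_l,\Psi_r$, each defined on $(0,\infty)$ outside a countable set, with $\Psi_*(\Lambda_*y)=\Psi_*(y)$ and the following property. Along every sequence with phases $y_l,y_r$ in their domains,
$$\mathcal R(\eps)\to\Psi_l(y_l)+\Psi_r(y_r).$$
\item In the affine case of (\ref{BVmap}), with any $\alpha>0$, let $\eps_n^\pm=4^{-n}(\frac14\pm\frac1n)$. Then
$$\lim_{n\to\infty}\mathcal R(\eps_n^-)-\lim_{n\to\infty}\mathcal R(\eps_n^+)=\lambda_p(1-\lambda_p)\frac{6+\alpha}{2+\alpha}>0 .$$
In particular, $\mathcal R(\eps)$ has no limit as $\eps\to0$.
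\end{enumerate}
\end{theorem}

The proof of Theorem \ref{main} has four steps.
\begin{enumerate}
\item We show that $g_*$ is almost fixed by $Q_\eps$, in the norm $\|\cdot\|$.
\item We show that $Q_\eps$, corrected for its loss of mass, contracts functions of zero mean uniformly in $\eps$.
\item We show that $Q_\eps$ turns the mass arriving from the other well into a function whose norm is of the order of that mass.
\item These facts determine the induced density in each well up to a factor. The balance of fluxes determines the two factors, and $M$ pulls the result back.
\end{enumerate}
Theorem \ref{rate} follows by integrating (\ref{formula}). For Theorem \ref{osc} we pass to the limit in the error term of step (4).

\section{Proof of Theorem \ref{main}}
We begin with three lemmas, one for each of the first three steps. In each well put
$$\zeta_\eps=(Q_\eps-Q_0)g_*,\qquad Y_\eps=(M_\eps-M_0)g_* .$$

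\begin{lemma}\label{Lpert}
\text{ }
\begin{enumerate}
\item $|Y_\eps|\lesssim\delta_\eps h_*$, $\|\zeta_\eps\|\to0$, and $Q_\eps\to Q_0$ strongly on $L^1$.
\item Under (S1), $\|\zeta_\eps\|\lesssim\delta_\eps$.
\item Under (S3), $Y_\eps/\eps$ and $\zeta_\eps/\eps$ converge locally uniformly in the interior of the well.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix an end $e$ and write $u=u_{e,\eps}$, $\bar u=u_{e,0}$, $\beta=\beta_e$. Put $F=g_*+R_{e,0}g_*$ and
$$\psi=(L_{e,\eps}-L_{e,0})F=(u'-\bar u')F(u)+\bar u'\big(F(u)-F(\bar u)\big).$$
The ranges of $u$ and $\bar u$ stay away from the other end. On them, Lemmas \ref{Lend}(4) and \ref{Lden} give $|F^{(k)}|\lesssim t^{-\beta-k}$ for $k\le1$, and for $k=2$ under (S1). So $|\psi|\lesssim\delta_\eps$ by (\ref{close}).

The function $X_e=(R_{e,\eps}-R_{e,0})g_*$ satisfies $X_e=L_{e,\eps}X_e+\psi$. Since $|X_e|\lesssim t^{-\beta}$, Lemma \ref{Lend}(1) gives $|L_{e,\eps}^nX_e|\lesssim t_nt^{-1-\beta}\to0$. Therefore
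\begin{equation}\label{resolvent}
X_e=\psi+R_{e,\eps}\psi ,
\end{equation}
and $|X_e|\lesssim\delta_\eps t^{-\beta}$. This bounds $Y_\eps=\sum_eX_e$.

For a fixed word, the corresponding $v_\eps\in\mathcal V$ converges to $v_0$ in $C^1$, and $v_\eps''\to v_0''$ in $L^1$. So $|v_\eps'|f\circ v_\eps\to|v_0'|f\circ v_0$ in $W^{1,1}$ for every $f\in W^{1,1}$. By (\ref{LY}), the words $e^nj$ with $n\ge n_0$ contribute $O(|u^{n_0}(I)|\,\|f\|)$ to $\|Q_\eps f\|$, which is uniformly small for large $n_0$. Hence $\|(Q_\eps-Q_0)f\|\to0$. Since $g_*\in W^{1,1}$ and the $Q_\eps$ are contractions of $L^1$, (1) follows.

Assume (S1). By (\ref{close}), each of the four terms of
$$\psi'=(u''-\bar u'')F(u)+\bar u''\big(F(u)-F(\bar u)\big)+(u'^2-\bar u'^2)F'(u)+\bar u'^2\big(F'(u)-F'(\bar u)\big)$$
is $O(\delta_\eps/t)$. By (\ref{resolvent}) and Lemma \ref{Lend}(4), $|X_e'|\lesssim\delta_\eps t^{-\beta-1}$. Now
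\begin{equation}\label{zeta}
\zeta_\eps=\sum_{j\text{ inner}}(L_{j,\eps}-L_{j,0})g_*+\sum_e\sum_{j\ne e}\big[(L_{j,\eps}-L_{j,0})R_{e,0}g_*+L_{j,\eps}X_e\big].
\end{equation}
On the ranges of the branches which occur here, $g_*$ and $R_{e,0}g_*$ have two bounded derivatives, and $X_e,X_e'=O(\delta_\eps)$. So each term is $O(\delta_\eps)$ and has derivative $O(\delta_\eps(1+\omega_j))$. As $\omega_j$ is integrable, (2) follows.

Under (S3), $\psi/\eps$ is bounded, and it converges locally uniformly on $I\setminus\{e\}$ because $F$ is $C^1$. The series defining $R_{e,\eps}$ has uniformly small tails on compact subsets of $I\setminus\{e\}$. So (3) follows from (\ref{resolvent}) and (\ref{zeta}).
\end{proof}

We define $\eta_\eps=\delta_\eps+\|\zeta_\eps\|_{I_l}+\|\zeta_\eps\|_{I_r}$. In each well let $\Pi f=f-g_*\int f/\int g_*$.

\begin{lemma}\label{Lgap}
There is $\theta_1<1$ such that $\|(\Pi Q_\eps)^k\phi\|\lesssim\theta_1^k\|\phi\|$ for all $\phi$ on $I_*$ with $\int\phi=0$.
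\end{lemma}
\begin{proof}
This is a standard stability argument; compare \cite{KL1}. The set of $\phi$ with $\int\phi=0$ and $\|\phi\|\le1$ is compact in $L^1$. On this set (\ref{LY}) gives
$$\|Q_\eps^{2m}\phi\|\lesssim\theta^m+\|Q_0^m\phi\|_1+\|(Q_\eps^m-Q_0^m)\phi\|_1 .$$
By Lemma \ref{Lden} the first two terms are uniformly small for large $m$. For fixed $m$ the third tends to zero uniformly, by Lemma \ref{Lpert}(1). So $\|Q_\eps^{2m}\phi\|\le1/4$ for some $m$ and all small $\eps$. By (\ref{mass}), $\|(\Pi Q_\eps-Q_\eps)\phi\|\lesssim\delta_\eps\|\phi\|$ for $\phi$ of zero mean. Hence $(\Pi Q_\eps)^{2m}$ has norm at most $1/2$ on such functions when $\eps$ is small.
\end{proof}

\begin{lemma}\label{Lsmall}
We have $\|Mf\|_{N_*}\lesssim\|f\|$. If $s$ is a function on $I_*$ which vanishes for $|x-b|\ge d$, with $d$ small, then
$$Ms=\sum_{n\ge0}L_b^ns,\qquad Qs=\sum_{j\ne b}L_jMs,\qquad \|Ms\|_{N_*}+\|Qs\|\lesssim d\,\|s\| .$$
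\end{lemma}
\begin{proof}
For an end $e$, fix $t_0>0$ such that $Z=\{t\ge t_0\}$ contains $N_*$ and all $u_{j,\eps}(I_*)$ with $j\ne e$. Lemma \ref{Lend}(3) gives
$$\|L_e^nf\|_Z\lesssim(u_{e,\eps}^n)'(t_0)\,\|f\| .$$
Summing over $n$ proves the first claim. The two identities hold because the ranges of the branches $j\ne b$ miss the support of $s$. Finally, for $e=b$ the function $L_b^ns$ vanishes on $Z$ unless $u_{b,\eps}^n(t_0)<d$. So $\|Ms\|_Z\lesssim d\|s\|$ by Lemma \ref{Lend}(2), and both bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textit{Existence.} The function $S_jf$ is supported on $O_{j,\eps}$, and $\|S_jf\|\lesssim\|f\|_{N_*}$ for $j\in\J_*$. By Lemma \ref{Lsmall}, $\|K\|\lesssim1$ and $\|\hat PK\|\lesssim\delta_\eps$. From
$$\hat P^m=\hat PQ^{m-1}+\sum_{i=0}^{m-2}\hat P^{m-1-i}KQ^i$$
and (\ref{LY}) we obtain $\|\hat P^mf\|\le\frac12\|f\|+C\|f\|_1$, for some $m$ and all small $\eps$. A Perron--Frobenius operator which is bounded for $\|\cdot\|$ and satisfies this inequality has a fixed probability density, and all its fixed points in $L^1$ have bounded variation \cite{LY}.

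\medskip
\textit{The density in each well.} Let $g\ge0$ be any nonzero fixed point of $\hat P$. Put
$$h=Mg,\qquad s=Sh,\qquad f=Qg,$$
so that $h$ is $T_\eps$-invariant and $g=f+s$. On $I_*$ write $f=a_*g_*+\phi$, with $a_*\ge0$ and $\int_{I_*}\phi=0$. Since $f=Qf+Qs$, we have $\phi=Q\phi+Qs+a_*\zeta_\eps$. Applying $\Pi$ and Lemma \ref{Lgap} gives
\begin{equation}\label{series}
\phi=\sum_{k\ge0}(\Pi Q)^k\,\Pi\,(Qs+a_*\zeta_\eps).
\end{equation}
Let $E=m_l\|h\|_{N_l}+m_r\|h\|_{N_r}$, which is finite. Apply Lemma \ref{Lsmall} to each $S_jh$ and use (\ref{holes}). With (\ref{series}) this yields
\begin{equation}\label{apriori}
\|Qs\|+\|Ms\|_{N_*}\lesssim E,\qquad \|\phi\|_{I_*}\lesssim E+\eta_\eps a_* .
\end{equation}
On $I_*$ we have
\begin{equation}\label{decomp}
h=a_*h_*+Ms+\xi,\qquad \xi=a_*Y_\eps+M\phi,\qquad |\xi|\lesssim(E+\eta_\eps a_*)h_* ,
\end{equation}
where the bound uses Lemma \ref{Lpert}(1) and $M1\approx h_*$.

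\medskip
\textit{The balance of fluxes.} Put $A=a_lm_l+a_rm_r$. Since $h=Mf+Ms$, Lemma \ref{Lsmall} and (\ref{apriori}) give $\|h\|_{N_*}\lesssim a_*+E$. Thus $E\lesssim A+\delta_\eps E$, and so $E\lesssim A$. In particular $A>0$, since otherwise $f=s=0$.

By (\ref{mass}),
$$\int_{H_{l,\eps}}h=\int_{I_l}(g-Qg)=\int_{I_l}s=\int_{H_{r,\eps}}h .$$
By (\ref{apriori}) and (\ref{decomp}), this common value is $a_*m_*+O(\eta_\eps A)$ for both $*=l$ and $*=r$. Hence it equals $A(\frac12+O(\eta_\eps))$, and it is positive. We scale $g$ to make it $1$. Then
\begin{equation}\label{weights}
a_*=\frac{1+O(\eta_\eps)}{m_*},\qquad E\lesssim1\lesssim\delta_\eps a_*,\qquad \|\phi\|_{I_*}\lesssim\eta_\eps a_* .
\end{equation}
So (\ref{decomp}) becomes $h=(1+O(\eta_\eps))h_*/m_*+Ms$.

\medskip
\textit{The layer.} On $N_*$ we have $Ms\lesssim1\lesssim\delta_\eps/m_*$. Therefore $h=(1+O(\eta_\eps))h_*(c_j)/m_*$ on $H_{j,\eps}$. By (\ref{holes}), $S_jh=(1+O(\eta_\eps))p_j/d_{j,\eps}$ on $O_{j,\eps}$. Thus $s=(1+O(\eta_\eps))\sigma_\eps$, and by positivity
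\begin{equation}\label{Ms}
Ms=(1+O(\eta_\eps))\ell_\eps .
\end{equation}
This proves (\ref{formula}).

Finally, (\ref{weights}) gives $g\ge a_*g_*+\phi>0$ a.e. So every nonzero nonnegative fixed point of $\hat P$ is positive a.e., and uniqueness follows from Lemma \ref{Luniq} in the Appendix.
\end{proof}

\section{Proofs of Theorems \ref{rate} and \ref{osc}}
In this section $t=|x-b|$, and in a given well $u=u_{b,\eps}$. Integrating (\ref{layer}) in that well gives
\begin{equation}\label{layermass}
\int_0^{t}\ell_\eps=\sum_j\frac{p_j}{d_{j,\eps}}\sum_{k\ge0}\min\big(d_{j,\eps},u^k(t)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{rate}]
Put $\bar h_\eps=\lambda_\eps h_l+(1-\lambda_\eps)h_r$ and $\Theta_*=J_\eps\int_{I_*}w\ell_\eps$, so that $\Theta_\eps=\Theta_l+\Theta_r$. Multiplying (\ref{formula}) by $J_\eps$ and normalising, we get
\begin{equation}\label{normal}
h_\eps=(1+O(\eta_\eps))\frac{\bar h_\eps+J_\eps\ell_\eps}{1+\Theta_\eps},\qquad \pi_\eps=\frac{\lambda_\eps+\Theta_l}{1+\Theta_\eps}+O(\eta_\eps).
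\end{equation}
The functions $J_\eps\ell_\eps$ and $\Theta_\eps\bar h_\eps$ have the same integral against $w$. Hence
\begin{equation}\label{dist}
\|h_\eps-\bar h_\eps\|_w=\frac{2D_\eps}{1+\Theta_\eps}+O(\eta_\eps),\qquad D_\eps=\int w\,(J_\eps\ell_\eps-\Theta_\eps\bar h_\eps)^+ .
\end{equation}

(1) Since $J_\eps\le m_{\bar*}$ and $\beta_*<1$, (\ref{size}) gives
\begin{equation}\label{thetabound}
\Theta_*\lesssim\int_0^1\min(t,\delta_\eps)\,t^{-1-\beta_*}dt\to0 .
\end{equation}
It also gives $\ell_\eps\gtrsim1/t$ for $t\ge\delta_\eps$, so $J_\eps=o(\Theta_\eps)$. For small fixed $t_0$, the layer is bounded on $\{t\ge t_0\}$, and therefore
$$\Theta_\eps\ge D_\eps\ge\Theta_\eps-C(t_0)J_\eps-\Theta_\eps\int_{\{t<t_0\}}(h_l+h_r).$$
Letting $\eps\to0$ and then $t_0\to0$ shows that $D_\eps\sim\Theta_\eps$.

\medskip
(2) Under (S2), $\eta_\eps=O(\eps)$ and $m_*=q_*\eps(1+O(\eps))$. So $J_\eps=q\eps(1+O(\eps))$ and $\bar h_\eps=(1+O(\eps))h_p$.

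The multiplier $\Lambda_{*,\eps}=1/u'(0)$ equals $\Lambda_*+O(\eps)$. Since $u(t)=\Lambda_{*,\eps}^{-1}t(1+O(t))$ and $u^k(t)$ decays geometrically, $u^k(t)\approx t\Lambda_{*,\eps}^{-k}$. For $t\ge d_{j,\eps}$ the inner sum in (\ref{layermass}) is therefore
$$d_{j,\eps}\Big(\frac{\log(t/d_{j,\eps})}{\log\Lambda_{*,\eps}}+O(1)\Big).$$
Moreover $\sum_jp_j=1$, and $p_j\log(\eps/d_{j,\eps})=O(1)$ because $p_j\approx d_{j,\eps}/\eps\lesssim1$. Thus
\begin{equation}\label{logmass}
\int_0^t\ell_\eps=\frac{\log(t/\eps)}{\log\Lambda_*}+O(1),\qquad \delta_\eps\le t\le|I_*| .
\end{equation}
In particular $\Theta_*=q\eps\log(1/\eps)/\log\Lambda_*+O(\eps)$. With (\ref{normal}) this gives the expansion of $\pi_\eps$. It also gives the pointwise bound, because $h_p\gtrsim1$ and $J_\eps\ell_\eps\lesssim\eps/(\eps+t)$ by (\ref{size}).

The same two bounds show that the integrand of $D_\eps$ vanishes for $t\ge t_\eps=C/\log(1/\eps)$, if $C$ is large. Since $\bar h_\eps$ is bounded near $b$,
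$$D_\eps=J_\eps\int_{\{t<t_\eps\}}\ell_\eps+O(\Theta_\eps t_\eps),\qquad \Theta_\eps t_\eps=O(\eps).$$
Applying (\ref{logmass}) in both wells and then (\ref{dist}) gives the expansion of the norm.

\medskip
(3) If $\beta_*<\beta$, then $\Theta_*=o(\eps^{1-\beta})$ by (\ref{thetabound}). Suppose $\beta_*=\beta$. By (A2) and (\ref{close}), $u(t)^{-\beta}-t^{-\beta}\to\kappa_*\beta$ as $(t,\eps)\to0$. So the number of $k$ with $u^k(|I_*|)>z$ is asymptotic to $z^{-\beta}/(\kappa_*\beta)$ as $(z,\eps)\to0$. Integrating over $z\in(0,d)$ gives
$$\sum_{k\ge0}\min\big(d,u^k(|I_*|)\big)\sim\frac{d^{1-\beta}}{\kappa_*\beta(1-\beta)}\qquad\text{as }(d,\eps)\to0 .$$
Also $J_\eps p_j/d_{j,\eps}\to q\gamma_j/q_{\bar*}$ and $\int(1-w)\ell_\eps=O(1)$. By (\ref{layermass}), $\Theta_*\sim k_*\eps^{1-\beta}$. Both claims now follow from part (1) and (\ref{normal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{osc}]
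We keep the notation of the proof of Theorem \ref{main}, with $h=h_\eps^\circ$. Fix a well, write $\Lambda=\Lambda_*$, and let $\eps\to0$ with $\Lambda^n\eps\to y$.

\medskip
\textit{The limit of the layer.} The product $\prod_{k\ge0}\Lambda_{*,\eps}u'(u^kt)$ converges uniformly in $t$ and $\eps$, and $n\eps\to0$. So for each fixed $i\in\mathbb Z$, $\Lambda^{n+i}u^{n+i}$ converges in $C^1$ to the linearising map $\Phi=\lim_k\Lambda^ku_{b,0}^k$, and $\Phi'>0$.

Write the summation index in (\ref{layer}) as $n+i$, and restrict to $t\ge t_0>0$. Branches with $d_j=0$ contribute $O(\eps)$. For the others, the terms with $i$ very negative vanish, and those with $i$ large have a uniformly small sum. Hence $\ell_\eps$ converges to
$$\ell^y(t)=\frac{\Phi'(t)}{q_{\bar*}\,y}\sum_{j\in\J_{\bar*}\setminus\{b\}}\gamma_j\sum_{i\in\mathbb Z}\Lambda^{-i}\,\one_{\{\Phi(t)<\Lambda^id_jy\}},$$
uniformly near every $t>0$ for which $\Phi(t)$ is none of the numbers $\Lambda^id_jy$.

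The same substitution in (\ref{layermass}) shows that $\int_0^{t_0}\ell_\eps-n$ converges. Indeed, for $d_j>0$,
$$\sum_{k\ge0}\min\Big(1,\frac{u^k(t_0)}{d_{j,\eps}}\Big)-n\longrightarrow\sum_{i\in\mathbb Z}\Big[\min\Big(1,\frac{\Phi(t_0)}{\Lambda^id_jy}\Big)-\one_{\{i<0\}}\Big],$$
and the branches with $d_j=0$ contribute $O(\eps\log(1/\eps))$. Therefore
\begin{equation}\label{limmass}
\int_{I_*}w\ell_\eps-\frac{\log(1/\eps)}{\log\Lambda}\quad\text{has a limit which depends only on }y.
\end{equation}

\textit{The limit of the error term.} Let $\mathcal Z$ consist of the points $c_j$ of the well and their images under all compositions of the unperturbed inverse branches. It is a countable set of interior points. Call $y$ \textit{regular} if $\Phi(|z-b|)\ne\Lambda^id_jy$ for all $z\in\mathcal Z$ and all $i,j$. Only countably many $y$ are not regular.

We say that functions $f_\eps$ \textit{converge on $\mathcal Z$} if three things hold: they are uniformly bounded, they converge in $L^1$, and for each $z\in\mathcal Z$, $f_\eps(x)$ has a limit as $(\eps,x)\to(0,z)$, null sets being ignored. This property passes from $f_\eps$ to $\Pi f_\eps$. It also passes to $Q_\eps f_\eps$, because $v_0(\mathcal Z)\subset\mathcal Z$ for every word and the sum over words has uniformly small tails. In both cases the new limits are determined by the old ones.

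Let $y$ be regular. By Lemma \ref{Lsmall} and (\ref{Ms}),
\begin{equation}\label{Qs}
Qs=(1+O(\eps))\sum_{j\ne b}L_j\ell_\eps ,
\end{equation}
so $Qs$ converges on $\mathcal Z$. So does $a_*\zeta_\eps$, by Lemma \ref{Lpert} and because $\eps a_*\to1/q_*$. Both are bounded in $\|\cdot\|$, so the series (\ref{series}) converges geometrically, uniformly in $\eps$. Hence $\phi$ converges on $\mathcal Z$.

The series defining $M$ has uniformly small tails on compact subsets of the interior. It follows that $\xi=a_*Y_\eps+M\phi$ converges in measure and has a limit at each $c_j$. Since $|\xi|\lesssim h_*$, the integral $\int_{I_*}w\xi$ converges too. All these limits depend only on $y$.

\medskip
\textit{The weights.} Integrating (\ref{decomp}) over the hole gives
\begin{equation}\label{fluxfine}
a_*m_*=1-\sum_{j}\int_{H_{j,\eps}}(\ell_\eps+\xi)+O(\eps^2).
\end{equation}
Here $|H_{j,\eps}|/\eps\to d_j|u_j'(b)|$, so the sum divided by $\eps$ converges. Also $(m_*-q_*\eps)/\eps^2$ converges. This follows from (S3) by a first-order expansion of the integrand in $\mu_*(H_{j,\eps})=\int_{O_{j,\eps}}|u_{j,\eps}'|\,h_*\circ u_{j,\eps}$, since $h_*$ is $C^1$. Thus $a_*-1/(q_*\eps)$ converges. Together with (\ref{decomp}), (\ref{Ms}) and (\ref{limmass}), this gives
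$$\int_{I_*}wh_\eps^\circ=\frac1{q_*\eps}+\frac{\log(1/\eps)}{\log\Lambda_*}+G_*(y)+o(1)$$
for a function $G_*$ on the regular phases. Replacing $n$ by $n+1$ shows that $G_*(\Lambda_*y)=G_*(y)$. Now $\pi_\eps$ is the left integral divided by the sum of the two. Expanding this quotient proves (1), with
$$\Psi_l=q(1-\lambda_p)G_l,\qquad \Psi_r=-q\lambda_pG_r .$$

\textit{The jump.} In the affine case $u(t)=t/4$ in both wells, so $\Phi(t)=t$ and
$$\ell_\eps=\sum_{k\ge0}(4^k\eps)^{-1}\one_{\{t<4^k\eps\}}.$$
Both sequences $\eps_n^\pm$ have phase $1/4$ in both wells.

This phase is regular in $I_r$. Indeed, the unperturbed branches there are $4x-\frac32$, $\frac83(1-x)$ and $\frac13(8x-5)$. The points $\frac12+4^{-i}$, $i\ge1$, are mapped along one another to $\frac34$, and then to $\frac23$. From then on every iterate has a reduced denominator divisible by $3$. So none of these orbits meets $13/16$.

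In $I_l$ the phase is not regular. However, the branches $j\ne b$ have ranges in $[0,3/8]$, where the only discontinuity of $\ell^{1/4}$ is $x=1/4$. The equation $u_j(z)=1/4$ forces $z=b\notin\mathcal Z$. So (\ref{Qs}) still converges on $\mathcal Z$, with the same limit for both sequences. All the limits found above then exist and agree for the two sequences, except that of $\ell_\eps$ on the left hole in (\ref{fluxfine}).

On that hole $t=\frac14+O(\eps)$, so $\ell_\eps\to16/3$ along $\eps_n^+$ and $\ell_\eps\to4/3$ along $\eps_n^-$. Moreover $|H_{l,\eps}|/\eps\to\frac1{2+\alpha}+\frac14$. The limit of $a_l-1/(q_l\eps)$ along $\eps_n^-$ therefore exceeds its limit along $\eps_n^+$ by
$$\frac4{q_l}\Big(\frac1{2+\alpha}+\frac14\Big)=\frac1{q_l}\cdot\frac{6+\alpha}{2+\alpha}.$$
Multiplying by $q(1-\lambda_p)$ and using $q/q_l=\lambda_p$ proves (2).
\end{proof}

\section{Appendix}
Here we prove the uniqueness statement of Theorem \ref{main}.

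\begin{lemma}\label{Luniq}
Suppose that $\hat P$ has a fixed probability density $g$, and that every such density is positive a.e. Then $T_\eps$ is conservative and ergodic, and it has at most one $\sigma$-finite a.c.i.m.\ up to a constant factor.
\end{lemma}
\begin{proof}
The map $\hat T_\eps$ preserves a probability measure equivalent to Lebesgue measure. By Poincar\'e recurrence, a.e.\ point of a measurable set returns to it under $\hat T_\eps$, and hence under $T_\eps$. So $T_\eps$ is conservative.

If $T_\eps^{-1}B=B$ and $B$ has positive measure, then $\hat T_\eps^{-1}B=B$. So $\one_Bg$ is a nonzero fixed point of $\hat P$. It is positive a.e., and thus $B$ has full measure. Hence $T_\eps$ is ergodic.

A conservative ergodic nonsingular map has at most one absolutely continuous $\sigma$-finite invariant measure, up to a constant factor \cite[Theorem 1.5.6]{Aa}.
\end{proof}

The same argument applies to $T|_{I_*}$. So $h_l$ and $h_r$ are, up to constant factors, the only invariant densities of the two wells.

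\end{document}
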